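\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{tikz}

\newcommand{\dx}{\Delta_x}
\newcommand{\dy}{\Delta_y}

\begin{document}
\pagestyle{plain}

\title{Weighted Contours for Upward Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Gronemann proved that every embedded planar $st$-graph on $n\geq 3$ vertices
has an upward planar drawing of quadratic area in which at most $n-3$ edges
bend, each of them once, and that such a drawing can be computed in linear
time. His proof develops bitonic $st$-orderings for directed graphs and uses
them to drive a modified shift method. We give a direct proof that needs
neither. It is one induction on the faces, in which the edges of the left
boundary carry prescribed minimum lengths. Each vertex is placed by an explicit
formula and is never moved. As a by-product, the size of the drawing drops from
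$(4n-8)\times(2n-4)$ to $(2n-4)\times(2n-4)$.
\end{abstract}

\section{Introduction}
In an \emph{upward planar drawing} of a directed graph no two edges cross, and
the $y$-coordinate strictly increases along every edge. Di~Battista and
Tamassia~\cite{dt88} proved that a graph with such a drawing can be completed
to a planar $st$-graph by adding edges, and that it can then be drawn with
straight lines. Straight lines, however, may force exponential
area~\cite{dtt92}. One therefore asks how many bends are needed to fit a graph
on $n$ vertices into a grid of quadratic area. Di~Battista, Tamassia and
Tollis~\cite{dtt92} achieved $2n-5$ by bending every transitive edge once.

Gronemann~\cite[Theorem~3]{g16} lowered this bound to $n-3$, still with one
bend per edge and in linear time. He characterizes the planar $st$-graphs that
have a \emph{bitonic $st$-ordering} by forbidden configurations of paths,
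destroys these configurations by splitting edges, and computes the ordering
from an augmented graph. The ordering is then handed to the shift method of
de~Fraysseix, Pach and Pollack~\cite{fpp90,cp95}, which is adapted by means of
two auxiliary vertices and an idea of Harel and Sardas~\cite{hs98}. Later work
minimizes the number of splits over all embeddings~\cite{abfg23} and applies
the orderings to other drawing styles~\cite{bddlm18,ccc17}. We are not aware of
a proof of the bound that avoids them.

The work closest to our approach is due to Angelini et
al.~\cite[Section~5]{abdfgo25}. They consider planar $st$-graphs in which the
left side of a face is never a single edge, and draw them with straight lines
by adding the faces from right to left. They obtain dominance drawings, which
is more than we need, but the resolution is exponentially small or worse. A
recent preprint~\cite{dom26} obtains straight-line dominance drawings for all
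planar $st$-graphs, where polynomial area is ruled out by~\cite{dtt92}.

In this paper we draw the graphs of Angelini et al., in the same order of
faces, upward on a grid of size $(n-1)\times(n-1)$. The point is to strengthen
the induction hypothesis so that the edges of the left boundary can be required
to be long. The room for a face is then reserved before the rest of the graph
is drawn. Gronemann's theorem follows in a few lines, with half the area. The
proof relies only on Euler's formula and on the shape of the faces of a planar
$st$-graph.

Some further ideas are borrowed. Turning split edges into bends goes back
to~\cite{dtt92}. Splitting only the rarer of two kinds of transitive edges is
the counting idea of~\cite{g16}; there the choice is made at every vertex,
whereas we make it once for the whole graph. Our placement of a path resembles
a step of the shift method~\cite{fpp90,k96} with the axes turned, and our
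weights provide in advance the room that shifts would create. They are also
akin to the vertex counts of Schnyder~\cite{s90}, whose woods correspond to
planar $st$-graphs in which a fixed side of every inner face has two
edges~\cite{fps09}. None of these results is used in the proof.

\section{Preliminaries}
An \emph{embedded planar $st$-graph} $G=(V,E)$ is an acyclic directed graph
without parallel edges that has exactly one source $s$ and one sink $t\neq s$,
together with a planar embedding in which both lie on the outer face. We use
the following textbook facts~\cite{dett99,tt86}. The outgoing edges of a vertex
are consecutive around it, and so are ordered from left to right; at $s$ this
order starts and ends at the outer face. Every inner face is bounded by two
directed paths, its \emph{left side} and its \emph{right side}, which have the
same first and last vertex and are otherwise disjoint. The outer face is
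bounded by two directed paths from $s$ to $t$, which may overlap. The left one
always follows the leftmost outgoing edge, and we call it the \emph{contour}
of~$G$.

An inner face is \emph{left-short} if its left side is a single edge, and
\emph{right-short} if its right side is. To \emph{split} an edge is to replace
it by a directed path of two edges through a new vertex.

All our drawings respect the embedding and have vertices and bends at integer
points. The \emph{size} of a drawing is the width and height of its bounding
box. For an edge or a path $Q$ from $u$ to $v$ we write $\dx(Q)=x(v)-x(u)$ and
$\dy(Q)=y(v)-y(u)$. If the edges of $Q$ have weights $w$, then $w(Q)$ denotes
their sum.

\section{Straight-line drawings \& weighted contours}
We take a graph apart from the left, one face at a time. This decomposition is
well known; we include a proof because it also tells us where to find the next
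face.

\begin{lemma}\label{lem:peel}
Let $G$ be an embedded planar $st$-graph with contour $P\neq G$. Then there is
an inner face $f$, with left side $L$ and right side $R$, such that $L$ is a
subpath of $P$. Moreover, deleting the edges and inner vertices of $L$ leaves
an embedded planar $st$-graph $G'$ whose inner faces are those of $G$ except
$f$, and whose contour is $P$ with $L$ replaced by~$R$.
\end{lemma}
\begin{proof}
All of $G$ can be reached from $s$ and $G\neq P$, so some vertex of $P$ has at
least two outgoing edges. Let $a$ be the last such vertex, and let $f$ be the
inner face between its two leftmost outgoing edges. Then $L$ starts with an
edge of $P$, and by the choice of $a$ it cannot leave $P$. At an inner vertex
of $L$, the two edges of $L$ enclose a corner of the outer face on the left and
a corner of $f$ on the right, so this vertex has degree two. Hence the deletion
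merges $f$ with the outer face and changes no other face. The ends of $L$ keep
their edges on $R$, so no new source or sink arises.
\qed\end{proof}

Suppose that $G'$ has been drawn and we want to put $L$ back. If $f$ is not
left-short, then $L$ has an inner vertex and can be led around $R$. On the
grid this requires $R$ to be long enough, in particular its first and last
edge. We therefore let the induction prescribe lengths on the contour. The next
lemma says that this costs just the sum of the prescribed lengths, plus one
unit for each vertex off the contour.

\begin{lemma}\label{lem:draw}
Let $G=(V,E)$ be an embedded planar $st$-graph without left-short faces. Let
every edge $e$ of its contour $P$ have a positive integer weight $w(e)$, and
put
\[
h=w(P)+|V\setminus V(P)|.
\]
Then $G$ has an upward planar straight-line drawing with $s$ at $(0,0)$ and $t$
at $(h,h)$ such that
\begin{enumerate}
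\item $\dx(e)\geq 0$ for every edge $e$ of $G$,
\item $\dx(e)\geq w(e)-1$ and $\dy(e)\geq w(e)$ for every edge $e$ of $P$,
\item no point of the drawing lies to the left of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of inner faces. If $G=P$, we draw every edge $e$
as the vector $(w(e),w(e))$. Otherwise take $L$, $R$ and $G'$ from
Lemma~\ref{lem:peel}. Let $L$ and $R$ lead from $a$ to $b$, let
$e_1,\ldots,e_p$ be the edges of $L$ in this order, and let $q$ be the number
of edges of $R$. By assumption $p\geq2$, so both
\[
\alpha=w(e_1)\qquad\text{and}\qquad\beta=w(e_2)+\cdots+w(e_p)
\]
are positive.

\smallskip\noindent\emph{Passing on the weights.}
Give the last edge of $R$ weight $\beta$ and every other edge of $R$
weight~$1$. Then add $\alpha$ to the weight of the first edge of $R$, which is
also the last one if $q=1$. The edges of $P$ outside $L$ keep their weights.
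Since $w(R)=\alpha+\beta+q-1$, the contour of $G'$ is heavier than $P$ by
$q-1$. In return, the $q-1$ inner vertices of $R$ are no longer off the
contour. So $G'$ has the same value of $h$, and we draw it by induction.
Summing Property~2 over the edges of $R$ gives
\begin{equation}\label{eq:room}
\dx(R)\geq\alpha+\beta-1\qquad\text{and}\qquad\dy(R)\geq\alpha+\beta.
\end{equation}

\smallskip\noindent\emph{Placing $L$.}
Put the head $u$ of $e_1$ at
\begin{equation}\label{eq:place}
\bigl(x(a)+\alpha-1,\;y(b)-\beta\bigr),
\end{equation}
and draw each edge $e_i$ with $1<i<p$ as the vector $(w(e_i),w(e_i))$; see
Fig.~\ref{fig:step}. This determines the first and the last edge of $L$, and
by~\eqref{eq:room} they satisfy
\begin{align*}
\dx(e_1)&=\alpha-1, & \dy(e_1)&=\dy(R)-\beta\geq\alpha,\\
\dx(e_p)&=\dx(R)-(\alpha+\beta-1)+w(e_p)\geq w(e_p), & \dy(e_p)&=w(e_p).
\end{align*}
Thus the drawing is upward and has Properties~1 and~2.

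\smallskip\noindent\emph{Planarity.}
Regard $L$ as the graph of a function $x=g(y)$ on $[y(a),y(b)]$. Its slope
$\dx/\dy$ lies in $[0,1)$ on $e_1$, equals $1$ on $e_2,\ldots,e_{p-1}$, and is
at least $1$ on $e_p$. Hence $g$ is non-decreasing, convex and not affine. We
claim that $x>g(y)$ at every point $(x,y)$ of $R$ other than $a$ and $b$.

If $q=1$, then $R$ is the chord joining the ends of $L$, and the claim holds
because $g$ is convex and not affine. If $q\geq2$, then the first and the last
edge of $R$ have weights $\alpha+1$ and $\beta$. By Property~2 for $G'$, every
inner vertex $v$ of $R$ satisfies
\[
x(v)\geq x(a)+\alpha>x(u)\qquad\text{and}\qquad y(v)\leq y(b)-\beta=y(u),
\]
and therefore $x(v)>x(u)=g(y(u))\geq g(y(v))$. Along each edge of $R$ the
function $x-g(y)$ is concave, positive at one end and non-negative at the
other. So it is positive in between, which proves the claim.

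Apart from its ends, $L$ thus runs strictly to the left of the contour of $G'$,
where nothing has been drawn by Property~3. It crosses nothing, and together
with $R$ it encloses the face that was removed. So the drawing is planar,
respects the embedding, and has Property~3.
\qed\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.42,font=\small]
\begin{scope}
  \fill[black!12] (2,0) rectangle (7,4);
  \draw[black!25,very thin] (0,0) grid (7,7);
  \draw (0,0)--(2,3)--(4,4)--(7,7);
  \draw[very thick] (0,0)--(1,4)--(2,5)--(7,7);
  \foreach \x/\y in {0/0,2/3,4/4,7/7,1/4,2/5} \fill (\x,\y) circle (5pt);
  \node[left] at (0,0) {$a$}; \node[right] at (7,7) {$b$};
  \node[above left] at (1,4) {$u$};
  \node at (3.5,-1.2) {(a)};
\end{scope}
\begin{scope}[xshift=10cm]
  \draw[black!25,very thin] (0,0) grid (5,5);
  \draw (0,0)--(5,5);
  \draw[very thick] (0,0)--(1,2)--(2,3)--(5,5);
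  \foreach \x/\y in {0/0,1/2,2/3,5/5} \fill (\x,\y) circle (5pt);
  \node[left] at (0,0) {$a$}; \node[right] at (5,5) {$b$};
  \node[above left] at (1,2) {$u$};
  \node at (2.5,-1.2) {(b)};
\end{scope}
\begin{scope}[xshift=19cm]
  \draw[black!25,very thin] (0,0) grid (4,4);
  \draw (0,0)--(0,3)--(4,4)--(0,0)--(2,3)--(4,4) (0,1)--(2,3);
  \foreach \x/\y in {0/0,0/1,2/3,4/4} \fill (\x,\y) circle (5pt);
  \draw[fill=white] (-0.17,2.83) rectangle (0.17,3.17);
  \node[left] at (0,0) {$s$}; \node[left] at (0,1) {$c$};
  \node[left] at (0,3) {$z$}; \node at (1.2,2.8) {$d$};
  \node[right] at (4,4) {$t$};
  \node at (2,-1.2) {(c)};
\end{scope}
\end{tikzpicture}
\caption{Adding a left side $L$ (bold) with weights $2,1,2$.
(a)~The right side has weights $3,1,3$, which confines its inner vertices to
the shaded region. (b)~The right side is one edge of weight~$5$.
(c)~The drawing of $K_4$ computed in Section~\ref{sec:bends}.}
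\label{fig:step}
\end{figure}

Unrolling the induction with unit weights gives Algorithm~\ref{alg:draw}. Its
first pass moves the weights from left to right, and its second pass places the
vertices from right to left.

\begin{algorithm}[t]
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{Embedded planar $st$-graph $G$ without left-short faces.}
\Output{Upward planar straight-line drawing of $G$.}
$w(e)\gets1$ for every edge $e$\;
\While{$G$ is not a path}{
  let $L$ and $R$ be the sides of the face from Lemma~\ref{lem:peel}\;
  $\alpha\gets w(\mathrm{first}(L))$\;
  $w(\mathrm{last}(R))\gets w(L)-\alpha$\;
  $w(\mathrm{first}(R))\gets w(\mathrm{first}(R))+\alpha$\;
  delete the edges and inner vertices of $L$\;
}
draw the remaining path from $(0,0)$, each edge $e$ as the vector
$(w(e),w(e))$\;
\ForEach{deleted path $L=(e_1,\ldots,e_p)$, in reverse order of deletion}{
  place the head of $e_1$ according to~\eqref{eq:place}\;
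  draw each $e_i$ with $1<i<p$ as the vector $(w(e_i),w(e_i))$\;
}
\caption{Drawing with a weighted contour}\label{alg:draw}
\end{algorithm}

\begin{theorem}\label{thm:straight}
For an embedded planar $st$-graph $G=(V,E)$ without left-short faces, an upward
planar straight-line drawing of size $(|V|-1)\times(|V|-1)$ can be computed in
linear time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:draw} with all weights equal to $1$, so that $h=|V|-1$.
Every vertex lies on a path from $s$ to $t$, along which neither coordinate
decreases. Hence the drawing lies in $[0,h]^2$.

To find the faces in Algorithm~\ref{alg:draw}, keep the contour vertices with
at least two outgoing edges on a stack, in their order along the contour. The
topmost one is the vertex $a$ from the proof of Lemma~\ref{lem:peel}. After
deleting $L$, pop $a$ if it has only one outgoing edge left, and push in order
the inner vertices of $R$ that have at least two. In both passes a face then
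takes time proportional to its length. These lengths sum to at most
$2|E|=O(|V|)$.
\qed\end{proof}

\section{Poly-line drawings with at most $n-3$ bends}\label{sec:bends}
It remains to get rid of the left-short faces, which takes one split each. By
symmetry we may as well get rid of the right-short ones, and we choose the
cheaper option. This yields the theorem of Gronemann~\cite{g16} on a smaller
grid.

\begin{theorem}\label{thm:main}
Let $G$ be an embedded planar $st$-graph on $n\geq3$ vertices. In linear time
one can compute an upward planar poly-line drawing of $G$ of size at most
$(2n-4)\times(2n-4)$ in which no edge bends more than once and at most $n-3$
edges bend at all.
\end{theorem}
\begin{proof}
By Euler's formula $G$ has at most $2n-5$ inner faces. None of them is both
left-short and right-short, as there are no parallel edges. Mirroring the
embedding exchanges the two kinds and can be undone by reflecting the final
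drawing in a vertical line. So we may assume that at most
$\lfloor(2n-5)/2\rfloor=n-3$ faces are left-short.

Split once every edge that forms the left side of such a face. No side of a
face gets shorter, so the resulting embedded planar $st$-graph has no
left-short face. It has at most $2n-3$ vertices, and
Theorem~\ref{thm:straight} draws it with size at most $(2n-4)\times(2n-4)$.
Reading the new vertices as bends gives the required drawing of $G$. Counting,
mirroring and splitting take linear time.
\qed\end{proof}

As an example, orient $K_4$ according to the order $s,c,d,t$, and embed it with
contour $s,c,t$ and with $d$ inside. The only left-short face has the left side
$(c,t)$, which we split by a vertex $z$. The first pass deletes the paths
$czt$, $scd$ and $sdt$, and sets $w(c,d)=2$, $w(d,t)=1$, $w(s,d)=3$ and
$w(s,t)=4$. The second pass puts $t$ at $(4,4)$, $d$ at $(2,3)$, $c$ at $(0,1)$
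and $z$ at $(0,3)$; see Fig.~\ref{fig:step}(c).

As in~\cite{g16}, the bounds carry over to all upward planar graphs.
By~\cite{dt88}, adding suitable edges turns such a graph into an embedded
planar $st$-graph on the same vertices. We draw the latter and erase the added
edges.

\begin{corollary}
An upward planar graph on $n\geq3$ vertices has an upward planar poly-line
drawing of size at most $(2n-4)\times(2n-4)$ in which at most $n-3$ edges bend,
each of them once.
\end{corollary}

\section{Conclusion}
We have obtained upward planar drawings with $n-3$ bends in quadratic area from
one induction on the faces and one application of Euler's formula. The
worst-case guarantees on bends and running time are those of~\cite{g16}, and
the bound on the width is halved. Bitonic $st$-orderings remain of interest in
their own right. They have other applications, and since they choose between
left and right at each vertex separately, they may need fewer bends on a
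particular graph.

\end{document}
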